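# GRAPH QUILTING WITHOUT OVERLAP: EXACT GRAPHICAL MODEL SELECTION FROM DISJOINT COVARIANCE BLOCKS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph Quilting asks for the graph of a Gaussian graphical model when many pairs of variables are never recorded together. Existing guarantees for these pairs give a superset of the edges or an equivalence class of graphs, or rely on low-rank structure and overlapping recordings. We show that the whole graph can be determined with no overlap. For every $d\ge6$ there is a constant $m$ with the following property. Split $p$ variables into disjoint sessions of at least $m$ variables each. For almost every $d$-regular graph and almost every precision matrix on it, the within-session covariances determine that matrix as their unique sparsest completion, up to one sign per session. Thus $O(p)$ covariances suffice, which is the optimal order, although only a bounded number of edges then join jointly observed variables. For asymmetric graphs of large girth, we also give a polynomial-time algorithm that recovers every edge from $(K\log p)^{O(1)}$ samples in each of $K$ disjoint random sessions. Order $K$ samples per session are necessary.

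## 1. Introduction

A Gaussian graphical model describes $X\sim N(0,\Sigma)$ by a graph $G=(V,E)$ on $V=\{1,\dots,p\}$, whose edges are the nonzero off-diagonal entries of $\Theta=\Sigma^{-1}$. Estimation of $G$ from complete observations is well understood [20]. We study the case in which every variable is recorded in exactly one group.

### 1.1 The Graph Quilting problem without overlap

Suppose that session $k$ records the variables in $V_k\subset V$. The data then depend only on $\Sigma_O$, where $O=\bigcup_{k=1}^K V_k\times V_k$. Vinci, Dasarathy and Allen [24] introduced Graph Quilting as the problem of learning $G$ from such data. Their central question was whether the edges in $O^c$ can be learned.

They gave a three-variable example in which two equally sparse graphs produce the same $\Sigma_O$, and concluded that identifiability requires $E\subseteq O$. They therefore sought a superset of the edges in $O^c$, which they obtain when those edges are sufficiently weak.

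We show that this obstruction is a worst-case phenomenon. It disappears for typical sparse graphs, even when the sessions are disjoint and of bounded size.

### 1.2 Disjoint sessions in applied contexts

In calcium imaging, separate scans may record different planes of neurons. In data fusion, separate studies may measure different panels of variables. With $m$ variables per session, observing every pair takes about $(p/m)^2$ sessions or more, whereas observing every variable takes $p/m$. Whether the cheaper design loses the graph is therefore a basic question of experimental design.

### 1.3 Related literature

Three lines of work are close to ours.

The first is Graph Quilting itself. The approach of [24] was extended to copula models in [6]. Exact recovery is proved in [5] for spiked covariances and overlapping sessions. Keret, Taeb and Shojaie [16] identify $G$ up to the class of graphs with the same conditional independences in every session, and leave the use of further algebraic constraints open. A typical small session in our setting has no conditional independences. For disjoint blocks, [19] selects a joint law by optimal transport.

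The second concerns few measurements. Lugosi et al. [17] recover graphs of small treewidth from adaptively queried covariances, and Vayer et al. [23] use sketches of the entire covariance matrix. Our entries are fixed in advance and lie in disjoint diagonal blocks.

The third concerns latent variables, which are assumed to be few in [4]. Anandkumar and Valluvan [1] reconstruct latent graphs of large girth from local tree metrics. Our algorithm builds on their idea, and then aligns the sessions by graph isomorphism [18].

Our population proof also borrows several ideas. Dimension counts for sparsest representations appear in [2, 11], and tangent-space tests of uniqueness in [7]. We use leading monomials as in [9], unique neighbors as in [21], and random polynomial tests in the spirit of [13].

### 1.4 Main contributions

**Identifiability.** Our principal result needs no shared variable and no bound on the strength of the unobserved edges.

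> **Main Result 1 (Graph identifiability without overlap).** For every $d\ge6$ there is a constant $m$ with the following property. Fix a partition of $V$ into sessions of at least $m$ nodes. For all but a vanishing fraction of $d$-regular graphs $G$, almost every $\Theta$ with graph $G$ is the unique sparsest completion of $\Sigma_O$, up to one sign per session.

The competing completions are unrestricted: they may have any degrees and any condition number. The signs cannot be determined, but they do not affect the graph. Sessions of size $d+1$ never suffice.

**Estimation.** Main Result 1 yields a consistent estimator. Under different assumptions we obtain an efficient one, which needs no genericity.

> **Main Result 2 (Exact recovery from samples).** Let the nodes be assigned at random to $K$ disjoint sessions. Let $\Theta$ be well conditioned, with edge weights bounded away from zero. Suppose $G$ is connected and asymmetric, with minimum degree at least three and girth at least $C\log(K\log p)$. Then a polynomial-time algorithm recovers $E$ exactly from $(K\log p)^C$ samples per session. No estimator succeeds uniformly with $o(K)$ samples per session.

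**Organization.** Section 2 gives an identifiability criterion for arbitrary graphs and designs. Section 3 verifies it for disjoint sessions, and Section 4 treats finite samples. Proofs are in Appendices A and B.

## 2. Characterization of the Problem

### 2.1 Completions and identifiability

Throughout, $G$ is connected, the sessions cover $V$, and $|E|$ counts unordered edges. We write $N[U]$ for a node set $U$ together with its neighbors. The $i$th columns of $I$, $\Sigma$ and $\Theta$ are $e_i$, $\sigma_i$ and $\theta_i$.

Let $\mathcal L$ be the space of complex symmetric matrices that vanish at all pairs of distinct nonadjacent nodes. It has dimension $p+|E|$. A real positive definite $\Theta\in\mathcal L$ is *generic* if its $p+|E|$ free entries are algebraically independent over $\mathbb Q$. This excludes a set of Lebesgue measure zero. For generic $\Theta$, no entry of $\Sigma$ vanishes.

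A *completion* of $\Sigma_O$ is an invertible symmetric matrix $\Theta'$ with $(\Theta'^{-1})_O=\Sigma_O$. We allow complex completions, which only strengthens our results.

**Definition 2.1 (Identifiability).** The design $O$ *identifies* $G$ if, for every generic $\Theta$, every completion with at most $|E|$ edges equals $S\Theta S$ for a diagonal matrix $S$ with entries $\pm1$.

Such an $S$ must be constant on each session, and every such $S$ gives a completion with graph $G$. Enlarging $O$ preserves identifiability. Results for partitions therefore extend to every design whose observed pairs include those of the partition.

### 2.2 A necessary session size

**Lemma 2.1 (Small sessions).** *If $G$ is $d$-regular, no partition into two or more sessions of at most $d+1$ nodes identifies $G$.*

### 2.3 A rank-one criterion

Changing $\Theta_{ii}$ moves $\Sigma$ in the rank-one direction $\sigma_i\sigma_i^T$. The following condition says that these directions can be recognized from the sessions.

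**(T)** For each node $i$, the only $D\in\mathcal L$ for which $\Sigma D\Sigma$ has rank at most one on every session, and equals $\sigma_i\sigma_i^T$ on the sessions containing $i$, is $D=e_ie_i^T$.

**Theorem 2.1 (Rank-one criterion).** *For any connected graph and any sessions, if (T) holds for one generic $\Theta$, then $O$ identifies $G$.*

Condition (T) involves only the true graph. It replaces a comparison with all competing graphs by a question about a single linear space of matrices.

## 3. Graph Recovery: Population Analysis

### 3.1 Assumptions

Fix $d\ge6$ and $\beta\in(0,1)$. An *arc* of a Hamiltonian cycle is a set of consecutive nodes. A *chord* is an edge of $G$ that is not on the cycle.

- **(A1)** All degrees lie between $6$ and $d$. Every set $Q$ of at most $\beta p$ nodes spans at most $(1+\frac1{4d})|Q|$ edges.
- **(A2)** Every set $P$ of at most $p/2$ nodes has at least $\beta|P|$ neighbors outside $P$.
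- **(A3)** $G$ has a Hamiltonian cycle with two properties.
  - (a) Any two disjoint arcs of $\lceil p^{2/3}\rceil$ nodes are joined by an edge.
  - (b) For each integer $\ell\in[p^{2/5},p^{1/2}]$, cut the cycle from a fixed starting node into arcs of $\ell$ nodes, the last possibly shorter. All but $d^2\ell^2$ of the chords are *isolated*, meaning that they join two different arcs that no other edge joins.

Assumptions (A1) and (A2) are standard expansion conditions, and they permit short cycles. Assumption (A3) says that the edges are spread out along some Hamiltonian cycle.

### 3.2 Recovery of the full graph

**Theorem 3.1 (Graph identifiability without overlap).** *There is $m=m(d,\beta)$ with the following property. Let $G$ satisfy (A1)–(A3). Allocate the nodes uniformly at random to disjoint sessions of prescribed sizes, each at least $m$. With probability tending to one as $p\to\infty$, uniformly over $G$ and the sizes, (T) holds and $O$ identifies $G$.*

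**Corollary 3.1 (Almost all regular graphs).** *For each $d\ge6$ there is $m=m(d)$ such that any partition into sessions of at least $m$ nodes identifies a $1-o(1)$ fraction of the $d$-regular graphs on $V$.*

With sessions of fewer than $2m$ nodes, the design has $O(p)$ entries and the expected number of edges in $O$ is bounded. Essentially the entire graph lies in $O^c$, and it is recovered exactly.

The proof sets aside a small part of each session, called its *head*. The heads determine the $D$ in (T) up to few parameters and a rescaling of the other variables. The remaining nodes then act as random tests of those parameters. Passing the tests forces a relation between $D$ and one head at almost every node. Expansion extends this relation to all nodes and shows that, up to rescaling, $D$ is supported on a bounded set. The session containing $i$ then determines $D$.

## 4. Graph Recovery: Finite Sample Analysis

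Each session now provides $n$ independent samples, with sample covariances $\hat\Sigma_O$.

### 4.1 The sparsest fit

Let $\hat E_\tau$ be the edge set of a sparsest positive definite $\Theta'$ with $\|(\Theta'^{-1})_O-\hat\Sigma_O\|_\infty\le\tau$.

**Theorem 4.1 (Consistency).** *Suppose (T) holds and $\Theta$ is generic. There is $\Delta=\Delta(\Theta,O)>0$ such that $\hat E_\tau=E$ whenever $\|\hat\Sigma_O-\Sigma_O\|_\infty\le\tau<\Delta/2$. In particular, for fixed $p$, $P(\hat E_{\tau_n}=E)\to1$ if $\tau_n\to0$ and $\sqrt n\,\tau_n\to\infty$.*

### 4.2 A polynomial-time estimator

For high-dimensional guarantees we use the following assumptions in place of (A1)–(A3) and genericity.

- **(B1)** $G$ has minimum degree at least three, girth at least $g$, and no nontrivial automorphism.
- **(B2)** The eigenvalues of $\Theta$ lie in $[\lambda^{-1},\lambda]$, and $|\Theta_{ij}|\ge\nu$ on every edge.
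- **(B3)** For each node $v$, neighbor $u$ of $v$, and session $k$, some path of length at most $h$ starts with $v,u$ and ends in $V_k$.

Put $\ell_-=-\log(1-\lambda^{-2})$ and $\ell_+=\log(2\lambda/\nu)$. For $a,b$ in the same session, let $\hat L_{ab}=-\log|\hat\rho_{ab}|$, where $\hat\rho_{ab}$ is the sample correlation.

> **Algorithm 1 (Quilting by alignment).** Perform steps 1–4 for each session $k$.
>
> 1. List the triples $t=(a,b,c)\in V_k^3$, repetitions allowed, whose pairwise values of $\hat L$ are at most $2h\ell_++\ell_-$. Put $r_t(a)=(\hat L_{ab}+\hat L_{ac}-\hat L_{bc})/2$, and likewise for $b$ and $c$.
> 2. Put $\hat L(t,t')=\max_{a\in t,\,a'\in t'}\{\hat L_{aa'}-r_t(a)-r_{t'}(a')\}$.
> 3. Merge triples with $\hat L(t,t')<\ell_-/2$ into classes, and choose a representative of each. Label the class of $(a,a,a)$ by $a$.
> 4. Join classes $t,t'$ if $\hat L(t,t')\le\ell_++\ell_-$ and no third class $t''$ has $\hat L(t,t'')+\hat L(t'',t')<\hat L(t,t')+\ell_-$. Call the resulting graph $\hat G_k$.
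> 5. Find an isomorphism from each $\hat G_k$ to $\hat G_1$, and use it to transfer the labels. Output the labeled graph $\hat G_1$.

**Theorem 4.2 (Exact recovery in high dimensions).** *There is $C=C(\lambda,\nu)$ such that the following hold under (B1) and (B2).*

1. *If (B3) holds, $g\ge Ch$ and $n\ge e^{Ch}\log p$, then with probability at least $1-1/p$ Algorithm 1 outputs $G$. For fixed $\lambda,\nu$ it runs in polynomial time.*
2. *Let the nodes be assigned independently and uniformly to $K\le p$ sessions, and put $h=\lceil\log_2(8K\log p)\rceil$. If $g>2h$, then (B3) holds with probability at least $1-1/p$.*

Together, the two parts give the sample size $(K\log p)^{O(1)}$ of Main Result 2. The polynomial dependence on $K$ cannot be removed.

**Theorem 4.3 (Lower bound).** *Let $\Theta$ satisfy (B1) and (B2), with all variances equal to one, and allocate the nodes as in Theorem 4.2(2). Let $\Theta'$ be obtained by exchanging the labels of two nodes. If $n\le K/(8\lambda^4)$, every estimator of the graph errs with probability at least $1/4$ under $\Theta$ or under $\Theta'$.*

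## 5. Discussion

Conditional dependence between variables that are never observed together can be determined exactly. For typical sparse graphs this needs neither overlap nor more than a constant number of covariances per variable.

The results have limits. Theorem 3.1 concerns expanders and generic parameters, and its constant $m$ is very large. We have no quantitative bound on $\Delta$ in Theorem 4.1, whose estimator requires a combinatorial search. The efficient algorithm needs large girth, so it does not cover all the graphs of Corollary 3.1. It remains open whether sessions of size $O(d)$ suffice, and whether (T) holds for the spatial graphs found in neural recordings.

## Appendix A. Proofs of Main Results

### A.1 Characterization of the Problem

**Proof of Lemma 2.1.** The block-diagonal matrix with blocks $(\Sigma_{V_kV_k})^{-1}$ is a completion. It has at most $pd/2=|E|$ edges, and its graph is disconnected. ∎

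**Proof of Theorem 2.1.** Any two generic matrices are related by a field automorphism of $\mathbb C$, and such automorphisms preserve (T). So (T) holds for every generic $\Theta$.

The Jacobian of $\Theta\mapsto\Sigma_O$ is $D\mapsto-(\Sigma D\Sigma)_O$. It is injective on $\mathcal L$, since adding a nonzero kernel element to $e_ie_i^T$ would contradict (T). By the Jacobian criterion, $\mathbb Q(\Sigma_O)$ has transcendence degree $p+|E|$. Hence the entries of $\Theta$ are algebraic over it.

Let $\Theta'=\Sigma'^{-1}$ be a completion with at most $|E|$ edges. The field $\mathbb Q(\Theta')$ contains $\mathbb Q(\Sigma_O)$ and is generated by at most $p+|E|$ free entries. These entries are therefore algebraically independent, and $\mathbb Q(\Theta,\Theta')$ is algebraic over $\mathbb Q(\Theta')$. Consequently, the derivation $\partial=\partial/\partial\Theta'_{ii}$ extends to $\mathbb Q(\Theta,\Theta')$. Applied entrywise, it gives $D:=\partial\Theta\in\mathcal L$ and
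$$\partial\Sigma=-\Sigma D\Sigma,\qquad \partial\Sigma'=-\sigma_i'\sigma_i'^T .$$
These matrices agree on $O$, and $\sigma_i'=\sigma_i$ on the sessions containing $i$. By (T), $D=e_ie_i^T$.

Comparing diagonals gives $\Sigma_{ai}'^2=\Sigma_{ai}^2$. Since $i$ was arbitrary, $\Sigma'_{ab}=\epsilon_{ab}\Sigma_{ab}$ for all $a,b$, with $\epsilon_{ab}=\pm1$. Applying $\partial$ to this identity gives
$$\epsilon_{ai}\epsilon_{bi}\,\Sigma_{ai}\Sigma_{bi}=\epsilon_{ab}\,\Sigma_{ai}\Sigma_{bi}.$$
Thus $\epsilon_{ab}=\epsilon_{ai}\epsilon_{bi}$, and $\Sigma'=S\Sigma S$ with $S_{aa}=\epsilon_{ai}$. ∎

### A.2 Graph Recovery: Population Analysis

**Proof of Theorem 3.1.** Fix a generic $\Theta$. We use the terms *small*, *probe* and *scaling*, and the constant $s=(d+1)^3+1$, from Appendix B. Put
$$\delta=\frac{\beta}{2d+8},\qquad \varepsilon=\frac{\delta^2}{2000},\qquad r=\lfloor\varepsilon m\rfloor .$$
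Choose $m$ so large that
$$m-8s-9\ \ge\ r\ >\ s+s/\beta,\qquad r(r-1)\ge 12d^5m/\varepsilon^4 .$$

Condition (T) for a finer partition implies (T) for a coarser one. We may therefore assume that all session sizes lie in $[m,2m)$. View each session as a list of slots, filled by a uniformly random bijection from the nodes. The *head* $R_k$ consists of the nodes in the first $r$ slots of session $k$. Put $H=\bigcup_kR_k$ and $T=V\setminus H$, so that $|H|\le\varepsilon p$.

**Part 1: the heads determine almost all parameters.** We show that, with probability $1-o(1)$, the map
$$\pi:\ D\mapsto\big((\Sigma D\Sigma)_{R_kR_k}\big)_{k\le K}$$
has rank at least $|E|-13\varepsilon p$ on $\mathcal L$.

Cut the cycle into arcs of $\ell=\lfloor\sqrt{\varepsilon p}/d\rfloor$ nodes. Call an edge a *link* unless it joins consecutive nodes of one arc. Each node has two *sides* in its arc: the nodes before it and the nodes after it. Call a link $ij$ *resolved* if it is an isolated chord and, for each of the four choices of a side of $i$ and a side of $j$, some head meets both chosen sides.

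We first count the unresolved links. By (A3b), at most $\varepsilon p+o(p)$ links are not isolated chords. Put $q=\lfloor\varepsilon\ell/d\rfloor$. Each arc has at most $2q$ nodes with a side of fewer than $q$ nodes, and at most $2\varepsilon p+o(p)$ links meet these nodes.

For any other link, choose a side of each endpoint and take $q$ nodes from each side. Let $\xi$ count the pairs, with one node from each set, that lie in a common head. Since $K\ge p/(2m)$,
$$\mathbb E\xi=\frac{q^2Kr(r-1)}{p(p-1)}\ge(1-o(1))\frac{\varepsilon^3r(r-1)}{2md^4}\ge\frac{5d}{\varepsilon},$$
and $\mathbb E\xi$ is bounded. In $\mathbb E\,\xi(\xi-1)$, pairs that share a node contribute $O(q^3p^{-2})=o(1)$, and disjoint pairs contribute at most $(\mathbb E\xi)^2+o(1)$. Chebyshev's inequality gives $P(\xi=0)\le\varepsilon/(5d)+o(1)$.

The expected number of these links that are unresolved is thus at most $\varepsilon p/2$. Transposing two nodes changes at most $4r$ pairs within heads, and each pair affects at most one isolated chord. By Azuma's inequality for random permutations, the number is within $o(p)$ of its mean with probability $1-o(1)$. In total, at most $4\varepsilon p$ links are unresolved.

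Now give the links length $3\ell$ and the other edges length $1$. If $a$ and $b$ lie in the two arcs joined by a resolved link, the unique shortest path between them uses that link and otherwise stays in those arcs. Let $x\in\mathbb R^E$ sum to zero along all such paths for which $a,b$ lie in a common head. Let $\phi_v$ be the sum of $x$ along the arc of $v$, from its first node to $v$.

Impose the additional conditions $\phi_a=0$ for $a\in H$, and $x_{ij}=\phi_i=\phi_j=0$ for each unresolved link $ij$. There are at most $13\varepsilon p$ conditions. Each resolved link then satisfies
$$x_{ij}\pm\phi_i\pm\phi_j=0$$
for all four choices of sign, so $x_{ij}=\phi_i=\phi_j=0$. Every node meets a link, and hence $x=0$. The path incidence vectors therefore have rank at least $|E|-13\varepsilon p$. Lemma B.4 and the Jacobian criterion give the claim.

**Part 2: rank-one directions are localized.** We show that, with probability $1-o(1)$:

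> (∗) If $D\in\mathcal L$ and $\Sigma D\Sigma$ has rank at most one on every session, then $D$ is a scaling plus a matrix in $\mathcal L$ supported on $J\times J$, with $|J|\le s-1$.

Condition on heads for which Part 1 holds. The scalings with $Z$ supported on $T$ form a $|T|$-dimensional subspace of $\ker\pi$. Choose a complement $\mathcal K$ of it in $\ker\pi$. Then $\dim\mathcal K\le|H|+13\varepsilon p\le14\varepsilon p$.

Choose a linear map $\Lambda$ into $\mathcal L$ with $\pi\Lambda\pi=\pi$. For $\zeta=(y,w,D_1)\in\mathbb C^H\times\mathbb C^H\times\mathcal K$, put
$$D(\zeta)=\Lambda\big((y_{R_k}y_{R_k}^T)_{k\le K}\big)+D_1 .$$
The parameter $\zeta$ ranges over a space of dimension at most $16\varepsilon p$.

Say that $\zeta$ *passes* the test formed by a node $a\in T$ and a non-head slot of session $k$ if the three rows
$$(\Sigma D(\zeta)\Sigma)_{aR_k},\qquad \Sigma_{aR_k},\qquad w_{R_k}^T$$
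are linearly dependent. This means that certain polynomials in $\zeta$, of degree at most three, vanish. Call $\zeta$ *bad* if it fails at least $\delta|T|^2$ of the $|T|^2$ tests.

We claim that, with probability $1-o(1)$, no bad $\zeta$ passes all the tests realized by the allocation. Fill the remaining slots one at a time, each time choosing a uniform unused node and a uniform empty slot. During the first $t_*=\lfloor\delta|T|/4\rfloor$ steps, at most $\delta|T|^2/2$ tests have become unavailable. So any given bad point fails the next test with conditional probability at least $\delta/2$.

Maintain a list of irreducible varieties that covers all surviving bad points, starting with the whole parameter space. Discard any member that contains no bad point. If a polynomial of the new test does not vanish identically on a member $\mathcal X$, replace $\mathcal X$ by the components of its intersection with the zero set of one such polynomial. These components have dimension $\dim\mathcal X-1$. By Bézout's inequality [12], their degrees sum to at most $3\deg\mathcal X$.

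Give $\mathcal X$ the weight $6^{\dim\mathcal X}\deg\mathcal X\ge1$. A replacement at least halves the weight. Each member contains a bad point, so it is replaced with conditional probability at least $\delta/2$. The probability that the list is nonempty after $t_*$ steps is at most its expected total weight. Since $|T|\ge p/2$, this is at most
$$6^{16\varepsilon p}(1-\delta/4)^{t_*}\le\exp\big(29\varepsilon p-\delta^2p/32+1\big)=o(1).$$
This proves the claim.

Now let $D$ be as in (∗), and write $(\Sigma D\Sigma)_{V_kV_k}=y_{V_k}y_{V_k}^T$. Choose $w_{R_k}\ne0$ so that $y_{R_k}$ is a multiple of it. For a suitable $D_1$, we have $D=D(\zeta)+Z\Theta+\Theta Z$ with $Z$ supported on $T$. For $a\in V_k\setminus R_k$,
$$y_a\,y_{R_k}^T=(\Sigma D(\zeta)\Sigma)_{aR_k}+z_a\Sigma_{aR_k}.$$
So $\zeta$ passes all realized tests and is not bad. Hence, for some $k$, fewer than $\delta p$ nodes of $T$ fail the test with a slot of session $k$.

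By Lemma B.2(ii), at most one node $a$ has $\Sigma_{aR_k}$ proportional to $w_{R_k}^T$. Thus
$$(\Sigma D(\zeta)\Sigma)_{aR_k}\in\operatorname{span}(\Sigma_{aR_k},w_{R_k}^T)$$
for all $a$ outside a set of at most $\delta p+\varepsilon p+1$ nodes. This set is small, so Lemma B.3 gives (∗).

**Part 3: scalings have large rank on sessions.** We show that, with probability $1-o(1)$:

> (∗∗) For every session $B$, diagonal matrix $Z$ and integer $j\ge0$, if $(Z\Sigma+\Sigma Z)_{BB}$ has rank at most $j$, then $z_a\ne0$ for at most $8j+9$ nodes $a\in B$.

Call two nodes *close* if their distance along the cycle is less than $\lceil p^{2/3}\rceil$. A given session contains a forest of four close pairs with probability $O(p^{-4/3})$. With probability $1-o(1)$, no session does. We can then delete at most three nodes from each session $B$ to obtain a set $B^\circ$ with no close pair.

Take the disjoint arcs of $\lceil p^{2/3}\rceil$ nodes that start at the nodes of $B^\circ$. By (A3a), we can choose one edge between each two of them. Give the cycle edges within these arcs length $1$, the chosen edges length $3p$, and all other edges length $9p$. The unique shortest path between two nodes of $B^\circ$ uses their own chosen edge and no other. By Lemma B.4, the entries $\Sigma_{ab}$ with $a<b$ in $B^\circ$ are algebraically independent.

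Suppose that $z$ is nonzero on exactly $t$ nodes of $B^\circ$. Among these nodes, the pairs with $z_a+z_b=0$ form a bipartite graph. So at least $t^2/4-t/2$ pairs have $z_a+z_b\neq0$. Factor the $t\times t$ matrix $\big((z_a+z_b)\Sigma_{ab}\big)$ as a product of a $t\times j$ and a $j\times t$ matrix. For all these pairs, $\Sigma_{ab}$ lies in the field generated by the $2jt$ entries of the factors and the $t$ values $z_a$. Therefore $t^2/4-t/2\le(2j+1)t$, so $t\le8j+6$. This proves (∗∗).

**Part 4: verification of (T).** Let $D$ satisfy the conditions in (T) for a node $i$ in session $B$. By (∗),
$$D-e_ie_i^T=D_0+Z\Theta+\Theta Z,$$
where $D_0\in\mathcal L$ is supported on $J\times J$ and $|J|\le s$. Since $\Sigma(D-e_ie_i^T)\Sigma$ vanishes on $B\times B$, the matrix $(Z\Sigma+\Sigma Z)_{BB}$ has rank at most $s$. By (∗∗), $z$ vanishes on a probe $R\subseteq B$. Hence $(\Sigma D_0\Sigma)_{RR}=0$.

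Apply Lemma B.2(i) to the vectors $D_0\sigma_b$, $b\in R$. It shows that $(\Sigma D_0\Sigma)_{aR}=0$ for all $a$ outside a bounded set. By Lemma B.3 with $w=0$, $D_0$ is a scaling. After changing $Z$, we therefore have
$$\Sigma D\Sigma=\sigma_i\sigma_i^T+Z\Sigma+\Sigma Z .$$
Comparing diagonals on $B$ gives $z=0$ on $B$.

On any other session $B'$, the left side has the form $yy^T$. So $(Z\Sigma+\Sigma Z)_{B'B'}$ has rank at most two, and by (∗∗) $z$ vanishes on a probe $R'\subseteq B'$. After changing the sign of $y$ if necessary, $y_{R'}=\Sigma_{R'i}$. For $c\in B'\setminus R'$ it follows that
$$(y_c-\Sigma_{ci})\,\Sigma_{R'i}=z_c\,\Sigma_{R'c}.$$
Lemma B.2(ii) gives $z_c=0$. Hence $Z=0$ and $D=e_ie_i^T$. This proves (T), and Theorem 2.1 completes the proof. ∎

**Proof of Corollary 3.1.** The law of a uniform $d$-regular graph is invariant under relabeling. It therefore suffices to verify (A1)–(A3) with probability $1-o(1)$, for some $\beta=\beta(d)$.

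For every $\gamma>0$ there is $\beta>0$ such that, with probability $1-o(1)$, every set $Q$ of at most $\beta p$ nodes has at least $(d-2-\gamma)|Q|$ outgoing edges [14, Theorem 4.16]. Taking $\gamma=1/(2d)$ gives (A1). The edge isoperimetric number is bounded away from zero with probability $1-o(1)$ [3], which gives (A2).

The uniform $d$-regular graph is contiguous to the union of a random Hamiltonian cycle and a random $(d-2)$-regular graph, conditioned to be edge-disjoint [10, 15]. For (A3), we may thus fix the cycle and generate the chords by a uniform pairing of $d-2$ half-edges per node. The resulting union is simple with probability bounded away from zero [25], so we may ignore this conditioning.

Exposing the pairing sequentially shows that two given arcs in (A3a) have no chord between them with probability at most $\exp(-p^{1/3}/2)$. A union bound gives (A3a).

For (A3b), the expected number of chords within one arc or between consecutive arcs is $O(\ell)$. The expected number that join the same two arcs as another chord is at most $(1+o(1))(d-2)^2\ell^2/2$. Switching two pairs changes the number of nonisolated chords by at most eight. By Azuma's inequality for pairings [25], a deviation of $\ell^2$ has probability $\exp(-\Omega(p^{3/5}))$. A union bound over $\ell$ gives (A3b). ∎

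### A.3 Graph Recovery: Finite Sample Analysis

**Proof of Theorem 4.1.** Let $G'\ne G$ have at most $|E|$ edges. Let $\mathcal V'$ be the Zariski closure of the set of all $(\Theta'^{-1})_O$, with $\Theta'$ complex, symmetric, invertible and supported on $G'$. It is irreducible, is defined over $\mathbb Q$, and has dimension at most $p+|E|$.

By Chevalley's theorem, the unattained points of $\mathcal V'$ lie in a variety over $\mathbb Q$ of smaller dimension. This variety cannot contain $\Sigma_O$, whose transcendence degree is $p+|E|$. By Theorem 2.1, $\Sigma_O$ is not attained either. So $\Sigma_O\notin\mathcal V'$.

Let $\Delta>0$ be the least distance from $\Sigma_O$ to these finitely many closed sets. Under the stated inequality, $\Theta$ is feasible, and no matrix supported on such a $G'$ is feasible. ∎

**Proof of Theorem 4.2.** (1) Constants depend only on $\lambda$ and $\nu$. Put $\kappa=1-\lambda^{-2}$, and let $\rho_{ab}$ denote the true correlations. As in [8], expand
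$$\Sigma=\lambda^{-1}\sum_{j\ge0}(I-\Theta/\lambda)^j,\qquad\|I-\Theta/\lambda\|\le\kappa .$$
This gives $|\rho_{ab}|\le\lambda^2\kappa^{\operatorname{dist}(a,b)}$.

For any constant $C_0$, the Gaussian covariance bound [20, Lemma 1] shows that, if $C$ is large enough, all sample correlations are within $e^{-C_0h}$ of their true values with probability at least $1-1/p$. We work on this event. There is then a constant $C_1\geq1$, the same for all large $C_0$, such that
$$\hat L_{ab}\le9h\ell_+\quad\Longrightarrow\quad\operatorname{dist}(a,b)\le C_1h .\tag{A.1}$$

The ball $B$ of radius $\lfloor g/2\rfloor-1$ around a node induces a tree. The expansion above also applies to $\Theta_{BB}$. It shows that $\Sigma$ and $(\Theta_{BB})^{-1}$ differ by at most $2\lambda\kappa^{g/4}$ on nodes within distance $g/8$ of the center.

In the tree model with precision $\Theta_{BB}$, correlations multiply along paths. The marginal precision of two adjacent nodes has off-diagonal entry $\Theta_{ij}$ and eigenvalues in $[\lambda^{-1},\lambda]$. Hence their correlation has modulus in $[\nu/\lambda,\kappa]$.

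Give each edge $ij$ of $G$ the length $-\log|\rho_{ij}|$. For large $C$, these lengths lie in $[\ell_-,\ell_+]$. For nodes at distance less than $g/2$, let $L(a,b)$ be the sum of the lengths along the unique path with fewest edges. Tree correlations at distance at most $5C_1h$ have modulus at least $(\nu/\lambda)^{5C_1h}$. Taking $C_0$ and then $C$ large enough, we obtain
$$|\hat L_{ab}-L(a,b)|\le\ell_-/100\quad\text{whenever }\operatorname{dist}(a,b)\le5C_1h .\tag{A.2}$$

By (A.1), every listed triple $t$ lies in a tree-shaped ball. It has a median $\mu(t)$, the node common to its three connecting paths. By (B3) and (A.2), every node of $G$ is the median of a listed triple.

In an exact tree metric, $r_t(a)=L(a,\mu(t))$. The maximum in step 2 then equals $L(\mu(t),\mu(t'))$: the triangle inequality bounds each term, and equality is attained because each branch at a median contains at most one entry of its triple. Consequently, for any two listed triples:

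- If the medians are within distance $3C_1h$, then (A.2) gives $|\hat L(t,t')-L(\mu(t),\mu(t'))|\le\ell_-/25$.
- Otherwise, (A.1) and $r_t(a)\le3h\ell_+$ give $\hat L(t,t')>3\ell_+$.

Step 3 thus merges exactly the triples with the same median. In the local tree, a detour between adjacent nodes through a third node adds at least $2\ell_-$. For nonadjacent nodes, a detour through an interior node of their path adds nothing. So step 4 finds exactly the edges.

Each $\hat G_k$ is therefore isomorphic to $G$, with the nodes of $V_k$ correctly labeled. By (B1), the isomorphisms in step 5 are unique, so all labels are transferred correctly. Degrees are at most $\lambda^2/\nu^2$ by (B2), and isomorphisms of bounded-degree graphs can be found in polynomial time [18].

(2) At least $2^{h-1}\ge4K\log p$ nodes are reached by paths of length at most $h$ starting with $v,u$. They all avoid a given session with probability at most $p^{-4}$. There are at most $p^3$ choices of $(v,u,k)$. ∎

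**Proof of Theorem 4.3.** The two graphs differ because $G$ has no nontrivial automorphism. If $a$ and $b$ are the exchanged nodes, then $\Sigma-\Sigma'$ has zero diagonal and
$$\|\Sigma-\Sigma'\|_F^2\le4\|\sigma_a-\sigma_b\|^2\le8\lambda^2 .$$
The Kullback–Leibler divergence between centered Gaussians with covariances $M,M'\succeq\lambda^{-1}I$ is at most $\lambda^2\|M-M'\|_F^2/2$. Each pair of distinct nodes is observed with probability $1/K$. So the divergence between the two joint laws of the design and the data is at most $4\lambda^4n/K\le1/2$. By Pinsker's inequality their total variation distance is at most $1/2$, and the two error probabilities sum to at least $1/2$. ∎

## Appendix B. Auxiliary Results

In this appendix $\Theta$ is generic, (A1) and (A2) hold, and $p$ is large. Put $s=(d+1)^3+1$. We use the following terms.

- A node set is *small* if it has at most $\beta p/(d+4)$ nodes.
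- A *probe* is a set of more than $s+s/\beta$ nodes.
- A *private neighbor* of a set $A$ is a node outside $A$ with exactly one neighbor in $A$.
- A *scaling* is a matrix $Z\Theta+\Theta Z$ with $Z=\operatorname{diag}(z)$. It lies in $\mathcal L$, and $\Sigma(Z\Theta+\Theta Z)\Sigma=Z\Sigma+\Sigma Z$.

**Lemma B.1 (Private neighbors).**

(i) *Every nonempty small set $A$ contains a node $b$ adjacent to three private neighbors $u_1,u_2,u_3$ of $A$ such that $N[u_j]\cap N[u_l]=\{b\}$ for $j\ne l$.*

(ii) *If $|U|\le3$, $x$ has small support, and $\Theta x$ is supported on $N[U]$, then $x$ is supported on $U$.*

*Proof.* (i) Consider the edges meeting $A$, and delete one at each node of $N[A]\setminus A$. By (A1), at most $|A|+|N[A]|/(4d)<\frac32|A|$ remain. The number of adjacent pairs $(b,u)$, with $b\in A$ and $u$ not a private neighbor, is at most twice this number. So some $b\in A$ has at most two neighbors that are not private, and hence four that are.

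Among these four, at most one pair has closed neighborhoods meeting outside $b$. Otherwise two distinct cycles of length at most four would pass through $b$. Their union would have at most seven nodes and more edges than nodes, contradicting (A1). Discard one of the four, choosing it from that pair if there is one.

(ii) Subtracting the part of $x$ on $U$, suppose that its support $A$ is nonempty and disjoint from $U$. The vector $\Theta x$ is nonzero at each private neighbor of $A$, so these all lie in $N[U]$.

Put $Q=N[A]\cup U$, so that $|Q|\le(d+4)|A|$. Every node of $Q\setminus(A\cup U)$ has at least two edges to $A\cup U$. Consider the edges within $Q$ that meet $A\cup U$, and delete one at each node of $Q\setminus(A\cup U)$. By (A1), fewer than $\frac32|A|+3$ remain.

On the other hand, the number remaining is at least half the sum of the degrees in $A$, hence at least $3|A|$. If $|A|=1$, it is at least the full degree, hence at least $6$. Both cases give a contradiction. ∎

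**Lemma B.2 (Probes detect sparse vectors).** *Let $R$ be a probe.*

(i) *If $|J|\le s$, there is a set $P$ with $|P|\le s/\beta$ such that, for every $v$ supported on $J$ with $(\Sigma v)_R=0$, the vector $\Sigma v$ is supported on $P$.*

(ii) *If $|U|\le3$, $v$ is supported on $N[U]$, and $(\Sigma v)_R=0$, then $v\in\operatorname{span}\{\theta_u:u\in U\setminus R\}$. Moreover, $\Sigma_{Ra}$ and $\Sigma_{Ra'}$ are linearly independent for $a\ne a'$.*

*Proof.* (i) We use the separation theorem for undirected graphs in [22]: for generic $\Theta$, the rank of $\Sigma_{RJ}$ is the least size of a node set that meets every path from $J$ to $R$. The separating set may intersect $J$ and $R$.

Take such a set $X$ of least size, so that $|X|\le s$. Let $P$ be the set of nodes reachable from $J\setminus X$ in $G-X$. Then $R\subseteq V\setminus P$, and $X$ separates $J$ from $V\setminus P$. So $\Sigma_{V\setminus P,\,J}$ has the same rank as its submatrix $\Sigma_{RJ}$, and therefore the same kernel.

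The sets $P$ and $V\setminus(P\cup X)$ have all their outside neighbors in $X$. By (A2), one of them has at most $s/\beta$ nodes. The second contains $R\setminus X$ and is too large, so $|P|\le s/\beta$.

(ii) By (i), $x=\Sigma v$ has small support. By Lemma B.1(ii), it is supported on $U$, and by hypothesis it vanishes on $R$. This gives the first statement. If $v\ne0$, Lemma B.1(i) applied to the support of $x$ shows that $v=\Theta x$ has at least three nonzero entries. So $v$ cannot be supported on $\{a,a'\}$. ∎

**Lemma B.3 (From most nodes to all nodes).** *Let $R$ be a probe, $w\in\mathbb C^R$, $D\in\mathcal L$ and $Y=\Sigma D\Sigma$. Suppose that*
$$Y_{aR}\in\operatorname{span}(\Sigma_{aR},w^T)\tag{B.1}$$
*for all $a$ outside a small set. Then $D$ is a scaling plus a matrix in $\mathcal L$ supported on $J\times J$, with $|J|\le s-1$. If $w=0$, then $D$ is a scaling.*

*Proof.* Let $A$ be the set where (B.1) fails. Choose a diagonal $Z$, zero on $A$, such that the rows of $X=Y_{VR}-Z\Sigma_{VR}$ outside $A$ are multiples of $w^T$. Put $F=D-\Theta Z$, and write its $u$th row as $f_u^T$. Then $f_u$ is supported on $N[u]$, and
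$$F\,\Sigma_{VR}=\Theta X .\tag{B.2}$$

Suppose $A\neq\emptyset$, and take $b,u_1,u_2,u_3$ from Lemma B.1(i). Put $v_j=f_{u_j}/\Theta_{u_jb}$. Since $N[u_j]\cap A=\{b\}$, (B.2) gives
$$(\Sigma v_j)_R=Y_{Rb}+\lambda_jw$$
for some scalars $\lambda_j$. Choose $\alpha\in\mathbb C^3$, $\alpha\ne0$, with $\sum_j\alpha_j=\sum_j\alpha_j\lambda_j=0$. Lemma B.2(ii) gives
$$\sum_j\alpha_jv_j=\sum_jc_j\theta_{u_j},\qquad c_j=0\text{ if }u_j\in R .$$
Say $\alpha_1\ne0$. The vector $\alpha_1v_1-c_1\theta_{u_1}$ is supported on $N[u_1]\cap(N[u_2]\cup N[u_3])=\{b\}$. Multiplying it by $\Sigma$ and restricting to $R$ shows that $Y_{Rb}+\lambda_1w$ is a multiple of $\Sigma_{Rb}$. Thus $b$ satisfies (B.1), a contradiction. Hence $A=\emptyset$.

By (B.2), we now have $(\Sigma f_i)_R=\lambda_iw$ for every node $i$, with new scalars $\lambda_i$. Call $i$ *exceptional* if $f_i$ is not a multiple of $\theta_i$. By Lemma B.2(ii), this requires $\lambda_iw\ne0$. In particular, no node is exceptional when $w=0$.

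If $i$ and $j$ are exceptional, Lemma B.2(ii) gives $\lambda_jf_i-\lambda_if_j\in\operatorname{span}(\theta_i,\theta_j)$. If $N[i]$ and $N[j]$ were disjoint, restriction to $N[i]$ would make $f_i$ a multiple of $\theta_i$. So the exceptional nodes and their neighbors lie in a ball $J$ of radius three, which has at most $(d+1)^3=s-1$ nodes.

It follows that $D=\Theta Z+Z'\Theta+F_0$, where $Z'$ is diagonal and $F_0$ consists of the exceptional rows of $F$. Averaging this identity with its transpose proves the lemma. ∎

**Lemma B.4 (Shortest paths and algebraic independence).** *Give the edges positive lengths, and consider pairs $(a,b)$ of distinct nodes, each joined by a unique shortest path. If the edge incidence vectors of these paths are linearly independent, then the entries $\Sigma_{ab}$ are algebraically independent over $\mathbb Q$.*

*Proof.* A polynomial relation at a generic $\Theta$ holds identically on $\mathcal L$. It therefore holds for $\Theta=I-W$, where $W$ has an indeterminate on each edge and is zero elsewhere, and $\Sigma=\sum_{j\geq0}W^j$.

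Weight each indeterminate by the length of its edge. The lowest-weight part of $\Sigma_{ab}$ is the single monomial given by the shortest path. By linear independence, distinct monomials in the chosen entries have distinct lowest-weight monomials. The terms of least weight in a nontrivial polynomial relation therefore cannot cancel. ∎
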